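\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MLTT}{\mathsf{MLTT}}
\newcommand{\HoTT}{\mathsf{HoTT}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\ind}{\mathsf{ind}}
\newcommand{\HIso}{\mathsf{HIso}}
\newcommand{\trv}{\mathsf{trv}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sU}{\mathsf{U}}
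\newcommand{\N}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title[Normalisation and Independence for Pointed Univalence]{Pointed Univalence and Judgmental Groupoid Laws: Normalisation and Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that univalent type theory has unique normal forms and decidable type checking when its identity types satisfy the groupoid laws judgmentally, the inverse laws included.
This theory has a simplicial model and derives both pointed univalence and pointed function extensionality.
Decidability also holds when these two principles are taken as primitive rules.
Answering a question of Kapulkin and Li, we show that the first does not imply the second, and that on its own it is not stable under formation of inverse diagrams.
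\end{abstract}

\maketitle

\section*{Introduction}

The univalence axiom says that equivalences of types behave like identifications.
In the form given in \cite{hottbook}, the resemblance stops short of computation.
A function defined by path induction returns its defining value at $\refl$ judgmentally, whereas a function defined by equivalence induction does so at the identity equivalence only up to a path.
Kapulkin and Li \cite{kl25} propose to close this gap with \emph{pointed univalence}, which makes the second equation judgmental too.
They pair it with \emph{pointed function extensionality}, a rule also considered by Garner \cite{gar09}, and show that the two together pass to inverse diagrams.

Their work leaves two basic matters unsettled.
It recommends pointed univalence as a basis for pattern matching on equivalences, but does not address whether the resulting type theory can be checked by a machine.
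It also asks \cite[Remark 4.4]{kl25} whether Voevodsky's theorem, that univalence implies function extensionality, has a pointed counterpart.
We settle both.

For the first, we treat a considerably stronger theory, in which composition of paths is judgmentally associative, unital and invertible.
This theory has a model in simplicial sets (Proposition \ref{prop:simplicial}).
The law $p^{-1}\cdot p\equiv\refl$ turns \emph{every} proof of contractibility into a pattern matching principle with a judgmental computation rule (Theorem \ref{thm:matching}).
One can thus match on equivalences, on homotopies, on isomorphisms of groups, and on loops in a set.
Our first main result, Theorem \ref{thm:normalisation}, is that this theory has unique normal forms and decidable type checking.
The theorem allows arbitrary further axioms and arbitrary primitive matching rules, with or without the groupoid laws, so it also covers the rules of Kapulkin and Li as they stand.
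Univalence remains a postulate throughout, and we make no claim of canonicity.

Judgmental groupoid laws appear on Bocquet's list of desirable extensions of homotopy type theory \cite[\S 1]{boc23}.
It is folklore that associativity and unitality can be arranged by a Yoneda-style encoding of identity types.
No encoding gives the inverse laws (Remark \ref{rem:encoding}).
Decidability is known for various additional equations on neutral terms \cite{amb13}, and for a syntax of strictly associative and unital $\infty$-categories \cite{frv24}.
The closest result we know is that of Pujet and Tabareau \cite{pt24}, who treat a cast that computes when its two types are convertible, in a theory with proof-irrelevant equality.
As there, the difficulty is that our rules are non-linear: to see whether $p^{-1}\cdot q$ computes, one must already know whether $p\equiv q$.
We break this circle by using two logical relations in turn.
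A gluing in the style of Coquand \cite{coq19}, which compares semantic values rather than terms, gives uniqueness of head forms.
A reducibility argument in the style of \cite{aov18} can then be run directly on judgmental equality classes.

For the second matter, the answer is negative.
Our second main result (Theorems \ref{thm:independence} and \ref{thm:arrow}) gives a model in which every universe is pointed univalent but pointed function extensionality fails, and whose arrow category is not pointed univalent.
Hence neither Voevodsky's theorem nor Shulman's theorem on inverse diagrams \cite{shu15} holds for pointed univalence, and the extensionality hypothesis of \cite[Theorem 6.10]{kl25} cannot be dropped.
The model is an Artin--Wraith gluing of simplicial sets with von Glehn's polynomial model \cite{vg15}, which Cavallo and H\"ofer \cite{ch26} have used to separate a weakened univalence axiom from ordinary function extensionality.
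Our model must \emph{satisfy} ordinary function extensionality.
To arrange this we give every type a default element, as in \cite{pt18}.
We also tag codes of types, adapting a device of \cite{bpt17}.

Section \ref{sec:background} fixes the type theory and recalls the pointed principles.
Section \ref{sec:groupoid} derives them from the groupoid laws, and Section \ref{sec:normalisation} proves normalisation.
Section \ref{sec:model} constructs the countermodel, and Section \ref{sec:inverse} applies it to inverse diagrams.
The last two sections do not depend on Section \ref{sec:normalisation}.

\tableofcontents

\section{Background}\label{sec:background}
We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$.

\subsection{Type Theory and its Models}
By $\MLTT$ we mean intensional type theory with $1$, $\Sigma$ and $\Pi$, all with $\eta$-rules, identity types $\Id(A,a,b)$, also written $a=b$, the types $0$, $2$ and $\N$, and universes $\U_0,\U_1,\dots$.
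Every type has a level.
The types $0,1,2,\N$ have level $0$, an identity type has the level of its carrier, $\Sigma$ and $\Pi$ take the maximum of two levels, and $\U_i$ has level $i+1$.
We identify the terms of $\U_i$ with the types of level $i$.

The motives and methods of eliminators are terms of function types.
For instance, given $C:\prod_{b:A}(a=b)\to\U_j$, $d:C\,a\,\refl$ and $p:a=b$, we have $\J(C,d,p):C\,b\,p$, with $\J(C,d,\refl)\equiv d$.
The eliminators of $0$, $2$ and $\N$ are written $\ind(C,\vec m,t)$.

We present type theories as generalised algebraic theories.
A model is a category with families carrying the operations above, and the syntax is the initial model.
Its types and terms are therefore classes of fully annotated expressions under judgmental equality $\equiv$, and its contexts are lists of types.
A term always comes with its type.
By \emph{type checking} we mean deciding whether a fully annotated expression is well formed.
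The presheaves on a small model form a universe category as in \cite[\S 1.2]{kl25}, with each $\U_i$ as an internal universe.

In the \emph{simplicial model} \cite{kl21}, a type of level $i$ over a simplicial set $\Gamma$ is a map $\Gamma\to\sU_i$, where the Kan complex $\sU_i$ is the base of the universal $\kappa_i$-small Kan fibration.
This fibration is univalent.

\subsection{Pointed Contractions}
\begin{definition}
Let $P$ be a type and $c:P$ a term, in some context.
A \emph{pointed contraction} of $(P,c)$ is a term $\nu(u):c=u$, depending on $u:P$, such that $\nu(c)\equiv\refl$.
\end{definition}

Given $C:P\to\U_j$ and $d:C\,c$, transport along $\nu$ gives $e:\prod_uC\,u$ with $e\,c\equiv d$.
Conversely, such an eliminator yields a pointed contraction.
A pointed contraction is thus what one needs in order to match a variable of type $P$ against the pattern $c$.

Write $\HIso(A,B)$ for the type of tuples of maps $f:A\to B$ and $s,r:B\to A$ with homotopies $\prod_yf(s\,y)=y$ and $\prod_xr(f\,x)=x$.
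Let $\trv_A:\HIso(A,A)$ consist of identity maps and reflexivity homotopies.

\begin{definition}\label{def:pointed}
A model has \emph{pointed univalence} if, for every $i$, the pair
\[
\Bigl(\textstyle\sum_{B:\U_i}\HIso(A,B),\ (A,\trv_A)\Bigr)
\]
has a pointed contraction in the context $A:\U_i$.
It has \emph{pointed function extensionality} if, for all $i,j$, the pair
\[
\Bigl(\textstyle\prod_{x:A}\sum_{y:B\,x}(f\,x=y),\ \lambda x.(f\,x,\refl)\Bigr)
\]
has one in the context $A:\U_i$, $B:A\to\U_j$, $f:\prod_xB\,x$.
\end{definition}

The corresponding eliminators are the lifting structures of \cite[Definitions 3.4 and 4.1]{kl25}; compare \cite[Theorem 3.13]{kl25}.
\emph{Book univalence} and ordinary function extensionality assert only that the two displayed types are contractible.
We write $\HoTT$ for $\MLTT$ with these two axioms.

\section{Groupoid Laws and Pattern Matching}\label{sec:groupoid}

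\begin{definition}
A \emph{groupoid structure} on a model consists of operations $p\cdot q$ and $p^{-1}$ on paths, of the usual types and stable under substitution, such that
\[
\refl\cdot p\equiv p\equiv p\cdot\refl,\qquad
(p\cdot q)\cdot r\equiv p\cdot(q\cdot r),\qquad
p^{-1}\cdot p\equiv\refl,\qquad p\cdot p^{-1}\equiv\refl.
\]
A \emph{cancellation structure} is an operation, stable under substitution, taking $p:a=b$ and $q:a=c$ to a path $p\backslash q:b=c$, such that $p\backslash p\equiv\refl$.
\end{definition}

A groupoid structure gives the cancellation structure $p\backslash q:=p^{-1}\cdot q$.

\subsection{Matching on Contractible Types}
Kapulkin and Li motivate pointed univalence by model categories in which sections are cofibrations.
Cancellation is the syntactic counterpart of that hypothesis.

\begin{theorem}\label{thm:matching}
For a model of $\MLTT$, the following are equivalent.
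\begin{enumerate}
\item It admits a cancellation structure.
\item In every context, if $i:X\to Y$ is an equivalence and $r:Y\to X$ satisfies $r(i\,x)\equiv x$, then for all $C:Y\to\U_j$ and $d:\prod_xC(i\,x)$ there is $e:\prod_yC\,y$ with $e(i\,x)\equiv d\,x$.
\item In every context, if $P$ is contractible and $c:P$, then $(P,c)$ has a pointed contraction.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and let $i,r$ be as in (2).
A retraction of an equivalence is a homotopy inverse of it, so there is $H:\prod_y i(r\,y)=y$.
Since $r(i(r\,y))\equiv r\,y$, the path $H(i(r\,y))$ is a loop at $i(r\,y)$.
Put
\[
H'(y):=H(i(r\,y))\backslash H(y)\ :\ i(r\,y)=y.
\]
Then $H'(i\,x)\equiv H(i\,x)\backslash H(i\,x)\equiv\refl$, and we take $e\,y$ to be the transport of $d(r\,y)$ along $H'(y)$.

For (2) $\Rightarrow$ (3), take $X=1$, let $i$ select $c$, and let $C\,u$ be $c=u$.

Assume (3).
In the context $A:\U_i$, $a,b:A$, $p:a=b$, the type $\sum_{c:A}(a=c)$ is contractible, so it has a pointed contraction $\nu$ at $(b,p)$.
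Let $p\backslash q$ be the image of $\nu(c,q)$ under the first projection.
This is stable under substitution because it is defined in the generic context.
\end{proof}

\begin{corollary}\label{cor:derive}
A model of $\HoTT$ with a cancellation structure, in particular one with a groupoid structure, has pointed univalence and pointed function extensionality.\qed
\end{corollary}

The theorem applies equally to every identity system in the sense of \cite[\S 5.8]{hottbook}, and to the type $a=a$ in a set.

\subsection{Groupoid Laws in Simplicial Sets}
The inverse laws are compatible with univalence at all levels.
To see this, we combine the Yoneda encoding with three facts about minimal fibrations \cite[\S I.10]{gj99}.
Every Kan fibration has a minimal one as a fibrewise deformation retract.
Minimal fibrations are stable under pullback.
A fibrewise equivalence between minimal fibrations is an isomorphism.

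\begin{proposition}\label{prop:simplicial}
The identity types of the simplicial model can be chosen so as to give a model of $\HoTT$ with a groupoid structure.
\end{proposition}
\begin{proof}
Let $E\to\sU_i$ be the universal fibration, and let $M\to E\times_{\sU_i}E$ be a minimal deformation retract of its fibred path fibration.
In the internal language of the usual simplicial model, define for $A:\sU_i$ and $a,b:A$
\[
G(a,b):=\textstyle\prod_{z:A}\bigl(M(z,a)\to M(z,b)\bigr).
\]
This is a $\kappa_i$-small Kan fibration $G\to E\times_{\sU_i}E$.
Composition of functions makes it an internal category with object of objects $E$.

Since $M(z,a)\simeq(z=a)$, the type $\sum_zM(z,a)$ is contractible.
Hence every element of $G(a,b)$ is a fibrewise equivalence.
An $n$-simplex of $G$ is therefore a fibrewise equivalence between two minimal fibrations over $\Delta^n\times_{\sU_i}E$, and so an isomorphism.
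Thus $G$ is an internal groupoid.

By path induction, $G(a,b)\simeq M(a,b)$, so the source map $G\to E$ is a trivial fibration.
The unit $E\to G$ is a section of it.
It is therefore anodyne, and remains so after any change of base over $E$.
Solving the generic lifting problem for each level of motives gives $\J$ with its computation rule, as in \cite[\S 1.4]{kl21}.
These identity types are equivalent to the usual ones, so book univalence and function extensionality still hold.
\end{proof}

\section{Normalisation}\label{sec:normalisation}

\begin{definition}
A \emph{pointed extension} of $\MLTT$ is obtained by optionally adding a groupoid structure, and then adding a computable sequence of declarations.
Each declaration is well formed over the preceding ones and is of one of two kinds.
\begin{enumerate}
\item An \emph{axiom} is a constant of a closed type.
\item A \emph{pointed axiom}, for closed terms $D:\U_i$, $P:D\to\U_j$ and $c:\prod_\delta P\,\delta$, is an operation taking $\delta:D$ and $u:P\,\delta$ to a path $k(\delta,u):c\,\delta=u$, with the equation $k(\delta,c\,\delta)\equiv\refl$.
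\end{enumerate}
\end{definition}

The declarations need not be true or even consistent.
Examples are $\HoTT$ with a groupoid structure, and $\MLTT$ with either or both of the principles of Definition \ref{def:pointed}.
Pointed univalence is presented as a pointed axiom in \cite[\S 3.4]{kl25}.
In this section we prove the following, with normal forms as in Definition \ref{def:nf}.

\begin{theorem}\label{thm:normalisation}
In every pointed extension of $\MLTT$, each term has a unique normal form, which can be computed from any expression for it.
Two terms of the same type are judgmentally equal if and only if their normal forms coincide.
Judgmental equality and type checking are decidable.
\end{theorem}

Fix a pointed extension.
We write the proof for the case in which the groupoid structure is present.
If it is absent, allow only words that are empty or consist of one letter with exponent $+1$, and keep only the identities and the generators of the free groupoid in Construction \ref{constr:values}.
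Nothing else changes.

\subsection{Head Forms}
In this subsection the context $\Gamma$ is fixed, and types and terms are taken in $\Gamma$ unless stated otherwise.

\begin{definition}
\emph{Spines} and \emph{words} are the well-typed formal expressions generated by
\begin{align*}
n&::=x\mid\mathsf{ax}\mid k(\delta,u)\mid n\,a\mid n.1\mid n.2\mid\ind(C,\vec m,n)\mid\J(C,d,w),\\
w&::=n_1^{\pm1}\cdots n_l^{\pm1}\qquad(l\geq0).
\end{align*}
Here $x$ is a variable of $\Gamma$, $\mathsf{ax}$ is an axiom, and the word in $\J(C,d,w)$ is nonempty.
The letters of a word are spines of identity types of a single type $A$, and are composable with the indicated orientations.
The arguments $\delta,u,a,C,\vec m,d$ are terms, that is, judgmental equality classes.
Each node also records the arguments that our notation suppresses, such as levels, the domain and codomain in $n\,a$, and the carrier and vertices of a word.
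Every spine or word \emph{denotes} a term, with the empty word denoting $\refl$.

A spine or word is \emph{stuck} if
\begin{enumerate}
\item every $k(\delta,u)$ in it has $u\not\equiv c\,\delta$, and
\item no word in it has two adjacent letters with opposite exponents that denote the same term.
\end{enumerate}
A type is \emph{positive} if it is a universe, an identity type, one of $0,2,\N$, or denoted by a stuck spine.
A \emph{head form} of a term of an identity type is a stuck word denoting it.
A head form of a term of any other positive type is a stuck spine denoting it, or a formal application of a constructor to terms, denoting it.
The constructors of a universe are the type formers.
In $\Pi(A,B)$ and $\Sigma(A,B)$, the argument $B$ is a type in $\Gamma.A$.
\end{definition}

To prove that head forms are unique, we glue the syntax along the functor $\mathrm{Hom}(\Gamma,-)$.

\begin{construction}\label{constr:values}
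A \emph{semantic type} $\mathbf A$ over a type $A$ of level $i$ consists of:
\begin{itemize}
\item a \emph{head}, which is a spine or a formal application of a type former, denoting $A$;
\item for each $a:A$, a set $\Val_{\mathbf A}(a)\in V_{\kappa_i}$ of \emph{values};
\item for each spine $n$ denoting a term $a:A$, a value $\up n\in\Val_{\mathbf A}(a)$.
\end{itemize}
The spines here need not be stuck.
We write $\mathbf a$ for a term $a$ paired with a value of it, and call such pairs the \emph{elements} of $\mathbf A$.

A context of the glued model is a context $\Delta$ together with a set of values for each substitution $\sigma:\Gamma\to\Delta$.
A type or term over it is a syntactic one, together with a semantic type over, or a value of, its instance at $\sigma$, for each $\sigma$ and each value of $\sigma$.
As in \cite{coq19}, to obtain a model with a strict projection to the syntax, it suffices to define each operation on values so that the equations hold.
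Each type former is given itself as head.
\begin{enumerate}
\item A value of $A:\U_i$ is a semantic type over $A$.
The semantic type $\up n$ has head $n$, its values of $a$ are the spines denoting $a$, and its operation $\up$ is the identity.

\item A value of $f:\Pi(A,B)$ is a function sending each $\mathbf a$ to a value of $f\,a$ in $\mathbf B(\mathbf a)$, and $(\up n)(\mathbf a)=\up(n\,a)$.
A value of $t:\Sigma(A,B)$ is a dependent pair of values of $t.1$ and $t.2$, and $\up n=(\up(n.1),\up(n.2))$.
The term of $1$ has exactly one value.
The term formers are the evident ones, and they satisfy $\beta$ and $\eta$.

\item The elements of $0$, $2$ and $\N$ are generated inductively by the constructors and by one element $\up n$ for each spine $n$.
The eliminators are defined by recursion, sending $\up n$ to $\up\ind(C,\vec m,n)$.

\item Consider the graph whose vertices are the elements of $\mathbf A$, with one edge $\mathbf a\to\mathbf b$ for each spine of type $\Id(A,a,b)$, and form the free groupoid on it.
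By the groupoid laws of the syntax, each morphism $\mathbf a\to\mathbf b$ denotes a term of $\Id(A,a,b)$.
The values of $p$ in $\Id(\mathbf A,\mathbf a,\mathbf b)$ are the morphisms $\mathbf a\to\mathbf b$ denoting $p$, and $\up n$ is the edge $n$.
Reflexivity, composition and inversion are those of the free groupoid, so the groupoid laws hold.

At an identity morphism, $\J$ returns the given value of $d$.
Any other morphism has a unique reduced representative.
Forgetting the values at its vertices gives a nonempty word $w$, and $\J$ returns $\up\J(C,d,w)$.

\item The declarations are interpreted in order.
At each stage, initiality of the preceding theory supplies values for the closed terms in the next declaration.
An axiom has the value $\up\mathsf{ax}$.
For a pointed axiom, the value of $k$ at $(\boldsymbol\delta,\mathbf u)$ is the identity morphism if the elements $\mathbf u$ and $\mathbf c(\boldsymbol\delta)$ are equal, and $\up k(\delta,u)$ otherwise.
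In the first case $u\equiv c\,\delta$, so the identity does denote $k(\delta,u)$.
The equation of $k$ holds by definition.
\end{enumerate}

By initiality, the projection has a section.
Evaluate it at the identity substitution of $\Gamma$, giving each variable $x$ in turn the value $\up x$.
This assigns to each term $t$ a value $\sem t$, compatibly with all operations and with substitution.
\end{construction}

Clauses (4) and (5) compare values, which may be arbitrary set-theoretic functions.
The construction is thus not effective, and it may treat $k(\delta,u)$ as a spine even though $u\equiv c\,\delta$.
Neither fact affects the following use of it.

\begin{proposition}\label{prop:head}
A term of a positive type has at most one head form.
In particular, the type formers are injective, and their images are disjoint from one another and from the types denoted by stuck spines.
\end{proposition}
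\begin{proof}
We claim that $\sem n=\up n$ for every stuck spine $n$, and that for every stuck word $w$, the reduced representative of $\sem w$ has underlying word $w$.
We argue by simultaneous induction.

For variables and axioms this is the definition.
For applications, projections and $\ind$, it follows from the induction hypothesis and clauses (2) and (3).
For $k(\delta,u)$, the terms $u$ and $c\,\delta$ differ, hence so do the elements compared in clause (5).
For a word, the induction hypothesis shows that $\sem w$ is the composite of the edges named by its letters.
Adjacent letters with opposite exponents denote different terms, so they name different edges, and this composite is already reduced.
If $w$ is nonempty, $\sem w$ is therefore not an identity, which gives the claim for $\J(C,d,w)$.

A head form of $t$ can now be read off from $\sem t$.
For a universe, it is the head of $\sem t$, which proves the second assertion.
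For an identity type, it is the underlying word of the reduced representative.
For a type denoted by a stuck spine, it is $\sem t$ itself.
For $0$, $2$ and $\N$, it is given by the outermost generator of $\sem t$.
\end{proof}

\subsection{Normal Forms}
We now let the context vary.
A \emph{weakening} is a substitution that forgets some variables and keeps the others in order.

\begin{definition}\label{def:nf}
\emph{Normal forms} are finite trees, with variables written as de Bruijn indices.
They are assigned inductively as follows.
\begin{enumerate}
\item A normal form of $t:\Pi(A,B)$ is $\lambda N$, where $N$ is a normal form of $t\,x$ in $\Gamma.A$.
A normal form of $t:\Sigma(A,B)$ is a pair of normal forms of $t.1$ and $t.2$.
The normal form of $t:1$ is $\star$.
\item A normal form of a term of positive type is a normal form of its head form.
If the type is denoted by a stuck spine, we also require that spine to have a normal form.
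\item A normal form of a stuck spine, stuck word or constructor application is obtained by replacing each displayed term argument by a normal form of it, and dropping all suppressed arguments other than levels.
At each node $k(\delta,u)$, we insert in addition a normal form of $c\,\delta$.
\end{enumerate}
A term is \emph{neutral} if it is denoted by a stuck spine that has a normal form.
\end{definition}

The extra entry at $k(\delta,u)$ serves as a finite certificate that $u\not\equiv c\,\delta$.

\begin{lemma}\label{lem:nf}\leavevmode
\begin{enumerate}
\item A term, stuck spine or stuck word has at most one normal form.
\item Two terms of the same type with a common normal form are equal.
So are two stuck spines in the same context with a common normal form.
\item The relation ``$N$ is a normal form of $t$'' is recursively enumerable.
Normal forms and neutral terms are preserved by weakening.
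\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:head}, at most one clause of Definition \ref{def:nf} applies to a given term, and the data to which it is applied are unique.
Part (1) follows by induction.

For (2), we induct on the common normal form.
At $1$, $\Sigma$ and $\Pi$ we use the $\eta$-rules.
A variable or an axiom is determined by its name.
The arguments of $k$ or of a constructor are determined from left to right, since the type of each is fixed by the preceding ones and the levels.
For an elimination, the induction hypothesis first determines the eliminated spine, together with its type.
Injectivity of type formers then determines the suppressed arguments, after which the displayed ones are determined from left to right.
In the same way, the letters of a nonempty word determine its carrier and vertices.
A term whose normal form is the empty word is $\refl$.

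For (3), modify Definition \ref{def:nf} by replacing the two conditions of stuckness with conditions on trees.
Require that the normal forms of $u$ and $c\,\delta$ differ, and that adjacent letters with opposite exponents have different normal forms.
Suppose the subderivations at a node are valid for the original definition.
Then the old and new conditions at that node are equivalent by (1) and (2), where for letters we also use Proposition \ref{prop:head}.
By induction, the modified definition gives the same relation.
Its premises are typing judgments, judgmental equalities and inequalities of finite trees.
All of these are recursively enumerable.
All are preserved by weakening, which acts injectively on trees.
\end{proof}

\begin{lemma}\label{lem:paths}
If composable paths $p$ and $q$ have normal forms, then so do $p\cdot q$ and $p^{-1}$.
If $\delta$, $u$ and $c\,\delta$ have normal forms, then so does $k(\delta,u)$.
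\end{lemma}
\begin{proof}
For $p^{-1}$, reverse the word and its exponents.
For $p\cdot q$, concatenate the two words and repeatedly delete adjacent letters that have opposite exponents and denote the same term.
Such letters have the same endpoints, by injectivity of $\Id$, so each deletion leaves a word with the same denotation.
The process ends in a stuck word whose letters have normal forms.

If $u\equiv c\,\delta$, then $k(\delta,u)$ is denoted by the empty word.
Otherwise it is neutral, and is denoted by a stuck word of one letter.
\end{proof}

\subsection{Reducibility}
It remains to prove that normal forms exist.

\begin{definition}\label{def:red}
By induction on levels, and for all contexts at once, we define the \emph{reducible types} inductively, each together with its set of \emph{reducible terms}.
\begin{enumerate}
\item A type that has a normal form, and is not a $\Pi$-type, a $\Sigma$-type or a universe, is reducible.
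Its reducible terms are those that have a normal form.
\item $\U_j$ is reducible.
Its reducible terms are the reducible types of level $j$.
\item Suppose that for every weakening $\rho$, the type $A[\rho]$ is reducible, and so is $B[\rho,a]$ for every reducible $a:A[\rho]$.
Then $\Pi(A,B)$ and $\Sigma(A,B)$ are reducible.
A function $f$ is reducible if $f[\rho]\,a$ is reducible for all such $\rho$ and $a$.
A term $t:\Sigma(A,B)$ is reducible if $t.1$ and $t.2$ are.
\end{enumerate}
\end{definition}

Formally, these clauses generate a relation between types and sets of terms.
By Proposition \ref{prop:head}, at most one clause applies to a type, and in (3) the type determines $A$ and $B$.
By induction the relation is therefore a partial function.
Reducibility is thus a property of judgmental equality classes.
It is preserved by weakening, by induction and Lemma \ref{lem:nf}(3).

\begin{lemma}\label{lem:escape}
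If $A$ is reducible, then $A$ has a normal form, every reducible term of $A$ has a normal form, and every neutral term of $A$ is reducible.
\end{lemma}
\begin{proof}
We induct on the level and then on Definition \ref{def:red}.
In case (1), the type is $1$ or positive, so its neutral terms have normal forms.
In case (2), reducible types of level $j$ have normal forms by the induction hypothesis, and neutral types are reducible by (1).

In case (3), the last variable $x$ of $\Gamma.A$ is neutral and hence reducible.
So $B$ is reducible in $\Gamma.A$, and so is $f\,x$ for each reducible function $f$.
The induction hypothesis then gives normal forms for $\Pi(A,B)$, for $\Sigma(A,B)$, and for their reducible terms.
If $f$ is neutral and $a$ is reducible, then $a$ has a normal form, so $f[\rho]\,a$ is neutral and hence reducible.
If $t:\Sigma(A,B)$ is neutral, then $t.1$ and $t.2$ are neutral and hence reducible.
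\end{proof}

Call a substitution reducible if each of its components is a reducible term of a reducible type.

\begin{proposition}\label{prop:fundamental}
If $t$ is a term in $\Delta$ and $\sigma:\Gamma\to\Delta$ is reducible, then $t[\sigma]$ is a reducible term of a reducible type.
\end{proposition}
\begin{proof}
The statement includes types, as terms of universes.
We prove it together with the statement that $\tau\sigma$ is reducible for every substitution $\tau$ out of $\Delta$.
Choose an annotated expression, and induct first on the last declaration occurring in it and then on its size.
There are no equations to check.
The structural operations and those for $1$, $\Sigma$ and $\Pi$ follow from Definition \ref{def:red}, the $\beta$-rules and preservation under weakening.

In the remaining cases, we omit $\sigma$ and assume that all arguments are reducible.
They then have normal forms by Lemma \ref{lem:escape}.
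This settles the other type formers, the constructors of $2$ and $\N$, and $\refl$.
Composition and inversion are covered by Lemma \ref{lem:paths}.

Consider $\J(C,d,p)$ with $p:a=b$.
Its type $C\,b\,p$ is reducible because $C$ is.
If the head form of $p$ is empty, then $b\equiv a$ and $p\equiv\refl$.
The term is then $d$ and its type is $C\,a\,\refl$, so it is reducible.
Otherwise the term is neutral, and Lemma \ref{lem:escape} applies.
For $\ind(C,\vec m,t)$, we induct on the normal form of $t$.
At a constructor we use the computation rule and the reducibility of $\vec m$, and at a spine the term is neutral.

An axiom is neutral, and its type is reducible because it involves only earlier declarations.
For $k(\delta,u)$, the terms $P$ and $c$ are reducible for the same reason.
Hence $P\,\delta$ and $c\,\delta$ have normal forms.
So the type $c\,\delta=u$ is reducible, and Lemma \ref{lem:paths} shows that $k(\delta,u)$ is a reducible term of it.
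\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normalisation}]
The identity substitution of every context is reducible, by induction on its length, Proposition \ref{prop:fundamental} and the neutrality of variables.
Hence every term is reducible, and has a normal form by Lemma \ref{lem:escape}.
By Lemma \ref{lem:nf}, the normal form is unique, determines the term among those of its type, and can be found by enumerating derivations.

Equality of terms and of types is therefore decidable.
So is equality of contexts and of substitutions, which are lists of these.
Finally, an annotated expression is well formed exactly when its arguments are and finitely many equalities between well-formed expressions hold.
This decides type checking by recursion.
\end{proof}

\begin{remark}
One should not expect the theorem to extend to impredicative theories, where the inverse laws reproduce the loop of Abel and Coquand \cite{ac20}.
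Let $T:=\prod_{X:\mathsf{Prop}}X\to X$ in an impredicative universe, and assume $e:\prod_{X:\mathsf{Prop}}X\to(T=X)$, as propositional extensionality provides.
Put $\delta:=\lambda z.\,z\,(T\to T)\,\id\,z$, and let $\omega\,X\,x$ be the transport of $\delta$ along $(e\,(T\to T)\,\id)^{-1}\cdot e\,X\,x$.
Then $\delta\,\omega$ reduces to itself.
\end{remark}

\section{Pointed Univalence without Pointed Function Extensionality}\label{sec:model}
Pointed univalence does imply a fragment of pointed function extensionality.
By matching on an equivalence with components $f,s,r$, we obtain a path $r\circ f=\id$ that is $\refl$ at $\trv$.
Taking $f$ and $s$ to be identities, we turn every homotopy from a map $r$ to $\id$ into a path, and the trivial homotopy into $\refl$.
A countermodel must therefore treat identity functions differently from other functions.
The polynomial model does so, because it records which parts of the output of a function are copied from its input.

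\subsection{Gluing Containers and Simplicial Sets}
A \emph{container} $X$ consists of a set of \emph{shapes} and, for each shape, a set of \emph{positions}.
A map of containers sends shapes forwards and positions backwards.
A \emph{marked element} of $X$ is a shape together with a function from its positions to $\{0,1\}$.
The marked elements form a set $|X|$, functorially in $X$.
A \emph{default} for $X$ is a chosen shape $\bot$ with no positions, which we also regard as a marked element.

\begin{construction}\label{constr:families}
Let $\bG$ be the Artin--Wraith gluing of $|-|$, viewed as a functor into discrete simplicial sets.
An object is a container $\Gamma$ with a simplicial set $\Gamma^\bullet(\xi)$ for each $\xi\in|\Gamma|$.
Below, $\gamma$ always denotes the shape of $\xi$.

A \emph{family} $A$ of level $i$ over $\Gamma$ consists of:
\begin{itemize}
\item for each shape $\gamma$, a container $A(\gamma)\in V_{\kappa_i}$ with a default;
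\item for each $\xi\in|\Gamma|$ and $x\in|A(\gamma)|$, a simplicial type $A^\bullet(\xi,x)$ of level $i$ over $\Gamma^\bullet(\xi)$, such that $A^\bullet(\xi,\bot)$ is a trivial fibration.
\end{itemize}
A \emph{term} $t$ of $A$ assigns to each $\gamma$ a shape $t_\gamma$ of $A(\gamma)$ and a map from the positions of $t_\gamma$ to those of $\gamma$.
These data turn each $\xi$ into a marked element $t(\xi)\in|A(\gamma)|$.
In addition, $t$ has a simplicial term $t^\bullet(\xi)$ of $A^\bullet(\xi,t(\xi))$ for each $\xi$.

The shapes of $\Gamma.A$ are the pairs $(\gamma,a)$, and their positions are the disjoint union of those of $\gamma$ and of $a$.
Its marked elements are thus the pairs $(\xi,x)$, and we put $(\Gamma.A)^\bullet(\xi,x):=\Gamma^\bullet(\xi).A^\bullet(\xi,x)$.
With substitution given by composition, this is a category with families.
\end{construction}

Terms can be defined by cases on the shape of the context.
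On the other hand,
\begin{equation}\label{eq:shape}
\text{the shape of $t(\xi)$ depends only on the shape of $\xi$.}\tag{$*$}
\end{equation}
Let $\sU_i^c\subseteq\sU_i$ be the union of the components that classify trivial fibrations, and choose a section of the universal fibration over it.
This gives every family a term $\bot$ of default shape, stable under substitution.

\subsection{Unit-, \texorpdfstring{$\Sigma$}{Sigma}- and \texorpdfstring{$\Pi$}{Pi}-types}
On containers, the following constructions are those of \cite{als10,vg15}.
We fix once and for all a name in $\sU_i$ for each set in $V_{\kappa_i}$, so that products indexed by such sets are $\Pi$-types of the simplicial model.

\begin{construction}\label{constr:pi}
The family $1$ has one shape, no positions, and the unit type as its simplicial part.
The shapes of $\Sigma(A,B)(\gamma)$ are the pairs $(a,b)$, with the disjoint union of their positions and with default $(\bot,\bot)$.
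Its simplicial part is given by simplicial $\Sigma$-types.

A shape $f$ of $\Pi(A,B)(\gamma)$ assigns to each shape $a$ of $A(\gamma)$ a shape $f(a)$ of $B(\gamma,a)$, and a \emph{partial} map from the positions of $f(a)$ to those of $a$.
The positions of $f$ are the pairs $(a,j)$, where $j$ is a position of $f(a)$ at which the partial map is undefined.
The default is given by $f(a)=\bot$.

A marked element $\varphi$ of shape $f$ can be applied to a marked element $x$ of shape $a$.
The result $\varphi(x)$ has shape $f(a)$.
It takes its marks from $x$ where the partial map is defined, and from $\varphi$ elsewhere.
We put
\[
\Pi(A,B)^\bullet(\xi,\varphi):=\prod_{x\in|A(\gamma)|}\ \prod_{A^\bullet(\xi,x)}B^\bullet\bigl((\xi,x),\varphi(x)\bigr).
\]
\end{construction}

\begin{lemma}
These families form $1$-, $\Sigma$- and $\Pi$-type structures with $\eta$-rules.
\end{lemma}
\begin{proof}
They are stable under substitution by construction.
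The condition at the default holds because trivial fibrations are closed under composition and under pushforward along fibrations.
The cases of $1$ and $\Sigma$ are then immediate.

For $\Pi$, consider a map from the positions of $f(a)$ to the disjoint union of the positions of $\gamma$ and of $a$.
It amounts to a partial map into the positions of $a$, together with a map from the complement of its domain into the positions of $\gamma$.
Combined with simplicial $\lambda$-abstraction, this gives a bijection, natural in $\Gamma$, between terms of $B$ over $\Gamma.A$ and terms of $\Pi(A,B)$ over $\Gamma$.
\end{proof}

\subsection{Id-types and Inductive Types}
\begin{construction}\label{constr:id}
Let $a,b$ be terms of $A$.
The container $\Id(A,a,b)(\gamma)$ has the shape $\bot$, and has a second shape $\rr$ exactly when $a_\gamma=b_\gamma$.
Neither shape has positions.
The simplicial part at $\bot$ is a unit type, and
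\[
\Id(A,a,b)^\bullet(\xi,\rr):=
\begin{cases}
\Id\bigl(A^\bullet(\xi,a(\xi)),a^\bullet(\xi),b^\bullet(\xi)\bigr)&\text{if }a(\xi)=b(\xi),\\
\emptyset&\text{otherwise.}
\end{cases}
\]
The term $\refl$ has shape $\rr$ and simplicial part $\refl$.

We define $\J(C,d,p)$ by cases on $\gamma$.
If $p_\gamma=\bot$, it is the term $\bot$.
If $p_\gamma=\rr$, then $C$ has the same container at $(b,p)$ as at $(a,\refl)$, and we use the shape and position map of $d$.
For the simplicial part at $\xi$, there are two possibilities.
If $a(\xi)=b(\xi)$, we apply the simplicial $\J$ to $d^\bullet(\xi)$ and $p^\bullet(\xi)$.
If not, $p^\bullet(\xi)$ shows that $\Gamma^\bullet(\xi)$ is empty, and there is nothing to define.
These clauses are stable under substitution, and $\J(C,d,\refl)=d$.

The shapes of $0$, $2$ and $\N$ are generated inductively by their constructors and by $\bot$.
They have no positions, and their simplicial parts are unit types.
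Each such shape is a closed term, and every term agrees with one of these over each shape of the context.
We may thus define the eliminators by recursion on shapes, using the computation rules at constructors and the term $\bot$ at $\bot$.
\end{construction}

\subsection{Universes}
\begin{construction}\label{constr:universe}
For a container $X\in V_{\kappa_i}$ with a default, let $F(X)$ be the Kan complex
\[
F(X):=\sU_i^c\times\prod_{x\in|X|\setminus\{\bot\}}\sU_i.
\]
The closed family $\U_i$, of level $i+1$, has the default shape $\bot$ and two shapes $(X,\mathsf{plain})$ and $(X,\mathsf{tagged})$ for each such $X$.
A tagged shape has one position, its \emph{tag}, and the others have none.
The simplicial part is
\begin{itemize}
\item a point at $\bot$;
\item $F(X)$ at $(X,\mathsf{plain})$, and at $(X,\mathsf{tagged})$ with the tag marked $0$;
\item empty at $(X,\mathsf{tagged})$ with the tag marked $1$.
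\end{itemize}
The family $\El$ over $\U_i$ is $1$ at $\bot$.
At the other shapes it has container $X$, and its simplicial part at $x\in|X|$ is classified by the $x$-th projection of $F(X)$.

Every family $A$ of level $i$ equals $\El(\code A)$, where $\code A$ has shape $(A(\gamma),\mathsf{plain})$ and simplicial part $(A^\bullet(\xi,x))_x$.
The operation $\code$ is stable under substitution.
We obtain a model of $\MLTT$, again denoted $\bG$, by taking the types of level $i$ to be the terms of $\U_i$, and the terms of a type to be those of its image under $\El$.
A type former acts by applying $\El$, then the former on families, then $\code$.
\end{construction}

\begin{proposition}\label{prop:G-ua}
The model $\bG$ has pointed univalence.
\end{proposition}
\begin{proof}
Over the context $A:\U_i$, let $E:=\sum_B\HIso(A,B)$ and $c:=(A,\trv_A)$.
We define $\nu(u):c=u$ in the context $\Theta=(A:\U_i,\,u:E)$ by cases on a shape $(\gamma,e)$ of $\Theta$.
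If $e\neq c_\gamma$, we take $\nu$ to be $\bot$.
If $e=c_\gamma$, we give $\nu$ the shape $\rr$, and must supply its simplicial part at each marked element $(\xi,x)$ of shape $(\gamma,e)$.

The shape of an identity function has no positions, because its partial maps are total.
The shape of $\lambda y.\refl$ has none either.
So the only position that $e$ can have is the tag of $B$.
If the tag of $A$ or of $B$ is marked $1$, then $\Theta^\bullet(\xi,x)$ is empty and there is nothing to supply.
In all other cases $x=c(\xi)$, and we take a simplicial pointed contraction of
\[
\bigl(E^\bullet(\xi,c(\xi)),\ c^\bullet(\xi)\bigr).
\]
One exists provided that $E^\bullet(\xi,c(\xi))$ is a trivial fibration, since its section $c^\bullet(\xi)$ is then anodyne.

If $\gamma=\bot$, this fibration is isomorphic to $\HIso(1,1)$ over a point, and is trivial.
Otherwise, let $X$ be the container in $\gamma$, and write $A_y$ for the $y$-th coordinate of $F(X)$.
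The three functions in $c(\xi)$ act as the identity on $|X|$, and its two homotopies have shape $\rr$ everywhere.
By Constructions \ref{constr:pi} and \ref{constr:id}, the fibration is therefore isomorphic over $F(X)$ to
\[
\prod_{y\in|X|}\ \sum_{B_y:\sU_i}\HIso(A_y,B_y).
\]
Here the requirement that $B_\bot$ lie in $\sU_i^c$ is automatic, as $B_\bot$ is equivalent to $A_\bot$.
Each factor is a trivial fibration by univalence of $\sU_i$, and hence so is the product.

The substitution $u:=c$ meets only shapes with $e=c_\gamma$, so $\nu(c)\equiv\refl$.
\end{proof}

\subsection{Failure of Pointed Function Extensionality}
Let $Z$ be the closed type of level $0$ with two shapes $\bot$ and $o$, and no positions.
Its simplicial part is a point at $\bot$ and is empty at $o$.

\begin{lemma}\label{lem:failure}
Let $Y$ be a closed type of $\bG$ that has a shape with exactly one position.
In the context
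\[
\Theta=\bigl(f,g:Z\to Y,\ h:\textstyle\prod_z f\,z=g\,z\bigr),
\]
there is no term $\alpha(f,g,h):f=g$ with $\alpha(f,f,\lambda z.\refl)\equiv\refl$.
\end{lemma}
\begin{proof}
Let $y$ be such a shape.
Let $\phi$ be the shape of $Z\to Y$ with $\phi(\bot)=\bot$ and $\phi(o)=y$.
Its partial maps are necessarily empty, so it has exactly one position, and hence two markings $\varphi_0\neq\varphi_1$.
The substitution $f\mapsto(f,f,\lambda z.\refl)$ sends $\phi$ to the shape $(\phi,\phi,\rho)$ of $\Theta$, where $\rho(\bot)=\rho(o)=\rr$.
If $\alpha$ exists, its shape there is $\rr$.

Now consider the marked element $\xi=(\varphi_0,\varphi_1,\rho)$ of that same shape.
The simplicial parts of the three variables are products with one factor for $\bot$ and one for $o$.
The factors for $o$ are products over the empty type, and so are points.
The factors for $\bot$ are two copies of the contractible complex $Y^\bullet(\bot)$, and the type of paths between them.
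Hence $\Theta^\bullet(\xi)$ is nonempty.

By \eqref{eq:shape}, $\alpha(\xi)=\rr$.
So $\alpha^\bullet(\xi)$ is a section of $\Id(Z\to Y,f,g)^\bullet(\xi,\rr)$ over $\Theta^\bullet(\xi)$.
But that type is empty, since $\varphi_0\neq\varphi_1$.
\end{proof}

\begin{theorem}\label{thm:independence}
Pointed univalence for all universes does not imply pointed function extensionality, even for non-dependent functions between types of level $0$.
This remains so after adding any axioms without equations.
\end{theorem}
\begin{proof}
The model $\bG$ has pointed univalence by Proposition \ref{prop:G-ua}, and it interprets every axiom by $\bot$.
Let $Y$ be the type of level $0$ with the default shape, one further shape with one position, and points as simplicial parts.
Pointed function extensionality for $Z\to Y$ would give, by matching, a term $\alpha$ that Lemma \ref{lem:failure} excludes.
\end{proof}

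Every type of $\bG$ is inhabited, but the failure does not depend on this.
The product of $\bG$ with the simplicial model inhabits exactly the closed types of $\MLTT$ that the simplicial model does.
It too has pointed univalence and lacks pointed function extensionality.

\subsection{Remarks on the Other Implications}
Two simpler versions of $\bG$ complete the picture given by Corollary \ref{cor:derive} and Theorem \ref{thm:independence}.

\begin{proposition}\label{prop:others}
Over $\HoTT$, pointed univalence and pointed function extensionality together do not yield a cancellation structure, and pointed function extensionality does not yield pointed univalence.
\end{proposition}
\begin{proof}
Repeat the construction of $\bG$ using only containers without positions, and omit the tagged shapes.
The proof of Proposition \ref{prop:G-ua} still applies.
It now also gives pointed function extensionality, since there are no marks and the simplicial part at the shape of $\lambda x.(f\,x,\refl)$ is a product of based path spaces.

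Let $Y$ have shapes $\bot$ and $y$, with $Y^\bullet(y)$ two discrete points.
Consider the context $b,c:Y$, $p:\bot=b$, $q:\bot=c$ at the shape $(y,y,\bot,\bot)$.
This shape lies on the diagonal, so $p\backslash q$ would have shape $\rr$ there.
Its simplicial part would then join the two points, which is impossible.

For the second claim, make the further change of replacing the simplicial model by the set-theoretic one, and trivial fibrations by families of singletons.
Book univalence holds because every type is inhabited, and pointed function extensionality holds as before.
Pointed univalence would give a path $A=B$ of shape $\rr$ at the shape of $(A,A,\trv_A)$.
Isomorphic families in $F(X)$ would then be equal, which is false.
\end{proof}

\begin{remark}\label{rem:encoding}
Any two identity type structures are related by maps in both directions that preserve $\refl$ judgmentally, so a cancellation structure transfers from one to the other.
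Hence no identity types definable in $\HoTT$, with the judgmental rule for $\J$, satisfy $p^{-1}\cdot p\equiv\refl$.
\end{remark}

\section{Inverse Diagrams}\label{sec:inverse}
Let $\bC$ be the universe category of presheaves on the contextual part of $\bG$, with internal universe $\U_0$.
The construction of \cite[Theorem 6.8]{kl25}, which follows \cite{shu15}, equips the arrow category $\bC^{\to}$ with Reedy fibrations, an internal universe $\mathcal V$, and $1$-, $\Sigma$-, $\Pi$- and $\Id$-type structures.
We use two features of it \cite[\S\S 5.1 and 5.5]{kl25}.
\begin{enumerate}
\item[(a)] The $0$-component of $\mathcal V$ is $\U_0$, and its fibre over $X:\U_0$ is $X\to\U_0$.
\item[(b)] The $0$-component of an identity type is the identity type of the $0$-components.
Over a reflexivity path, its $1$-component is the identity type of the fibre, and $\refl$ is the pair $(\refl,\refl)$.
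\end{enumerate}

\begin{theorem}\label{thm:arrow}
The internal universe of $\bC$ is pointed univalent, and that of $\bC^{\to}$ is not.
Thus pointed univalence is stable neither under formation of inverse diagrams nor under Artin--Wraith gluing.
\end{theorem}
\begin{proof}
The first assertion is Proposition \ref{prop:G-ua}.
Let $\Theta=(f,g,h)$ be the context of Lemma \ref{lem:failure} for $Y=\U_0$.
That lemma applies, because the tagged shapes have exactly one position.
Let $\iota:\Theta'\to\Theta$ be the substitution $f\mapsto(f,f,\lambda z.\refl)$.
We regard it as a map from $(\Theta'\to1)$ to $(\Theta\to1)$ in $\bC^{\to}$, with the identity as its $0$-component.

By (a), the pairs $(Z,f)$ and $(Z,g)$ are terms of $\mathcal V$ over $(\Theta\to1)$.
Path induction turns $h$ into a term of $\prod_z\HIso(f\,z,g\,z)$, which restricts along $\iota$ to $\lambda z.\trv$.
By (b), this is the $1$-component of a homotopy isomorphism from $(Z,f)$ to $(Z,g)$ with $0$-component $\trv_Z$.
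That homotopy isomorphism restricts to $\trv$ along $\iota$.

If $\mathcal V$ were pointed univalent, matching would give a path $p$ from $(Z,f)$ to $(Z,g)$ that restricts to $\refl$ along $\iota$.
Since the $0$-component of $\iota$ is the identity, the $0$-component of $p$ is $\refl$.
By (a) and (b), the $1$-component of $p$ is then a path $f=g$ in $Z\to\U_0$ that restricts to $\refl$ along $\iota$.
This contradicts Lemma \ref{lem:failure}.

Finally, $\bC^{\to}$ is both a category of inverse diagrams and the Artin--Wraith gluing of the identity functor of $\bC$.
\end{proof}

\end{document}
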